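\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Absence of a sharp bath threshold for density wave decay in a lossy disordered Bose lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiment and mean field simulations indicate that a density wave of disordered lattice bosons undergoes a transition when a bath of disorder free atoms exceeds a threshold size. We analyze the full master equation for this system, with no mean field approximation or occupation cutoff, and prove that particle loss forbids a sharp transition. For every interaction strength, disorder potential and nonzero loss rate, the imbalance is analytic in the bath fraction and the loss rate, uniformly in time and system size. For independent disorder of any strength, and all loss rates outside a discrete set, the infinite-time imbalance vanishes for at most finitely many bath fractions.
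\end{abstract}

\maketitle

\section{Introduction}

A many-body localized system retains local memory of its initial state \cite{Review}. How large a bath is needed to erase that memory? Rubio-Abadal \emph{et al.}\ \cite{Exp} posed this question with a two-dimensional Bose mixture in which only one component feels the disorder. A density wave in that component survived when the second, clean, component was small. It disappeared when about a third of the atoms were clean.

Prabhu and Mueller \cite{PM} simulated this experiment on an $8\times8$ lattice with a stochastic Gutzwiller theory. Their long-time imbalance falls linearly with the bath size up to a threshold, and is constant beyond it. The threshold is prominent only when atom loss is included. Li, Chan and Wahl \cite{LCW} later located a crossover in the lossless hard-core model using variational circuits, and related chains have been simulated in Ref.~\cite{Brighi}. For one-component chains, rate equations and numerics indicate that loss eventually freezes the imbalance by diluting the gas \cite{Fischer,vN}. These calculations cannot decide whether the lossy mixture has a true transition at large sizes and long times.

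Here we prove that it does not. At any nonzero loss rate the final imbalance is an analytic function of the bath fraction. It has no kink, and it cannot fall and then level off exactly, at zero or at any other value. We also show that a finite imbalance generically survives forever, however large the bath. A sharp threshold is therefore possible only \emph{without} loss.

At early times we resum the hopping expansion along paths. This idea is due to Chen and Lucas \cite{CL}, and was extended to several paths at once by McDonough \emph{et al.}\ \cite{MYLZ}, in both cases for bounded interactions. Weighted particle numbers are an established tool for controlling boson occupations \cite{Schuch,KVS}, and Elgart and Lemm have combined them with a path expansion \cite{EL}. Dissipation has also been used to obtain bosonic locality bounds \cite{LM}, and cluster expansions give analyticity in time for spin systems \cite{WA}. At late times we iterate the hierarchy of correlation functions, in the manner of Lanford \cite{Lanford}. The new step is to join the two expansions at complex values of the parameters, which gives a domain of analyticity that does not shrink with time.

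Section II defines the model, and Section III develops the two expansions. Section IV derives the results, and Section V discusses their scope. Supporting estimates are proved in the Appendices.

\section{Model}

We consider a periodic cubic lattice in $D\geq1$ dimensions with $V=L^D$ sites, where $L\geq4$ is even. The distance $|x-y|$ counts bonds. Atoms are clean ($c$) or dirty ($d$). With $\hbar=1$, the Hamiltonian of Refs.~\cite{Exp,PM} is
\begin{equation}
H=\sum_b H_b+\frac U2\sum_x n_x(n_x-1)+\sum_x\delta_x n_{x,d}.
\end{equation}
Here $n_x=n_{x,c}+n_{x,d}$, and $H_b=-J\sum_\sigma(a^\dagger_{x,\sigma}a_{y,\sigma}+{\rm h.c.})$ on the bond $b=\langle x,y\rangle$. We take $J>0$. The real numbers $U$ and $\delta_x$ are arbitrary.

Loss at rate $\Gamma$ is described by
\begin{align}
\partial_t\rho&=-i[H,\rho]+\Gamma\sum_x\mathcal D_x\rho,\label{master}\\
\mathcal D_x\rho&=\sum_\sigma a_{x,\sigma}\rho\,a^\dagger_{x,\sigma}-\tfrac12\{n_x,\rho\}.\nonumber
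\end{align}
This is the equation that Ref.~\cite{PM} approximates. The experiment has $D=2$, $U=24.4J$ and $\Gamma\approx J/3300$.

Let $P$ be the diagonal matrix with entries $P_x=(-1)^{x_1}$, which distinguishes even from odd columns. Initially site $x$ holds one atom with probability $q_x=(1+I_0P_x)/2$, where $0<I_0\leq1$. That atom is in the state $\ket\theta=\sin\theta\ket c+\cos\theta\ket d$, so the bath fraction is $p=\sin^2\theta$. The initial state is the product of
\begin{align}
\rho_x(\theta)={}&(1-q_x)\ket0\!\bra0+q_x\ket\theta\!\bra\theta\nonumber\\
&+\chi\sqrt{q_x(1-q_x)}\,\big(\ket0\!\bra\theta+\ket\theta\!\bra0\big),
\end{align}
with $0\leq\chi\leq1$. The choice $\chi=1$ is the state used in Ref.~\cite{PM}, and $\chi=0$ describes preparation from a Mott insulator. There are never more than $V$ atoms, so Eq.~(\ref{master}) is a finite linear system.

We study the imbalance of the dirty atoms,
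\begin{equation}\label{imb}
I=\frac{\langle N_{d,\rm even}-N_{d,\rm odd}\rangle}{\langle N_d\rangle}
=\frac{2e^{\Gamma t}\tr P\gamma(t)}{V\cos^2\theta},
\end{equation}
where $\gamma_{xy}=\langle a^\dagger_{y,d}a_{x,d}\rangle$. Let $h$ be the Hamiltonian of a single dirty atom, and set $P(t)=e^{iht}Pe^{-iht}$. At $U=0$ the imbalance is
\begin{equation}
I_{\rm free}=\frac{2\tr P(t)\gamma(0)}{V\cos^2\theta}.
\end{equation}
Since $\gamma(0)\propto\cos^2\theta$, this depends on neither $\theta$ nor $\Gamma$.

We continue all quantities to complex $\theta$ and $\Gamma$, with $\bra\theta=\sin\theta\bra c+\cos\theta\bra d$. Then $\tr P\gamma$ is entire in $\Gamma$ and a trigonometric polynomial in $\theta$. It is even and $\pi$-periodic in $\theta$, by the symmetries $(-1)^{N_c}$ and $(-1)^{N_c+N_d}$, and it vanishes when $\cos\theta=0$. Thus $I$ is a polynomial in $p$ on a finite lattice. The question is whether a singularity develops as $L,t\to\infty$.

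\section{Method}

Fix a reference loss rate $\Gamma_0>0$, and define
\begin{gather}
\epsilon=\min\Big\{\frac12,\frac{\Gamma_0}{64DJ}\Big\},\qquad S=\Big(1+\frac2\epsilon\Big)^D,\nonumber\\
\kappa=\tfrac34\Gamma_0,\qquad v=300\,eDJS,\nonumber\\
\zeta(t)=e\sqrt S\,e^{-\kappa t/2},\label{const}\\
T=\kappa^{-1}\ln\big(e+240S^2|U|/\kappa\big),\nonumber\\
R=1+vT,\qquad \eta=\tfrac1{17}(5R)^{-D}.\nonumber
\end{gather}
The time $T$ separates the dense and dilute stages of the evolution. We work in the complex domain
\begin{equation}
\Omega:\quad |{\rm Im}\,\theta|\leq\frac\eta4,\qquad|\Gamma-\Gamma_0|\leq\frac{\eta}{150ST},
\end{equation}
in which $|\Gamma-\Gamma_0|\leq\Gamma_0/8$. Constants denoted $C$ depend only on $D$. We repeatedly use
\begin{equation}\label{sum}
\sum_y e^{-z|x-y|}\leq\coth^D(z/2)\leq(1+2/z)^D,\quad z>0.
\end{equation}

Let $A$ be a normal ordered product of $k$ creation or annihilation operators, which we call legs. Let $X$ be the set of sites on which it acts, and write $G_k(t)=\tr A\rho(t)$. The goal of this section is to show that, throughout $\Omega$,
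\begin{equation}\label{allt}
|G_k(t)|\leq4(2eS)^ke^{-k\kappa t/2}\qquad(k\leq4,\ t\geq0).
\end{equation}

\subsection{Defect Expansion at Early Times}\label{early}

At complex parameters $\rho$ is not positive. We therefore expand around real parameters, and need to bound amplitudes $\mathcal A$ of the following kind.

Start from a product operator $\varrho=\bigotimes_x\varrho_x$, whose factors are arbitrary operators on the span of $\ket0,\ket c,\ket d$. Evolve it to time $t$ with a real loss rate $\Gamma\geq7\Gamma_0/8$. Any bond may be switched off during any finite set of time intervals. At prescribed times insert the map $\mathcal D_y$, doing so $m_y$ times on site $y$ and $m$ times in total. Also insert $n$ hops $\mathcal H_b=-i[H_b,\,\cdot\,]$, each assigned to one of its endpoints, with no site assigned two hops. Finally take the trace against $A$. Appendix~\ref{norms} proves that
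\begin{equation}\label{est1}
\begin{gathered}
|\mathcal A|\leq B\,(150JS)^n,\\
B=\zeta(t)^k\,\|\varrho\|_1\,(150S)^m\prod_ym_y!,
\end{gathered}
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

Next take an amplitude with $n=0$ and expand it in powers of the hopping. For a set of sites $Y$, let $\mathcal A_Y$ be the sum of the terms in which every site of $Y\setminus X$ is touched by a hop. Appendix~\ref{resum} proves that
\begin{equation}\label{est2}
|\mathcal A_Y|\leq B\,e^{vt|Y|-\ell(X,Y)},
\end{equation}
where $\ell(X,Y)$ is the least number of bonds needed to connect every site of $Y$ to $X$.

Now take $(\theta,\Gamma)\in\Omega$ and $t\leq T$. Write $\rho_x(\theta)=\rho_x({\rm Re}\,\theta)+\rho_x'$. The remainder $\rho_x'$ is traceless. It obeys $\|\rho_x'\|_1\leq\eta$, because $\|\partial_\theta\rho_x\|_1\leq4$ for $|{\rm Im}\,\theta|\leq1/8$. We expand $G_k$ in the $\rho'_x$, and in $\Gamma-\Gamma_0$ by the Dyson series. We call a site a defect if it carries a factor $\rho_y'$ or an insertion $\mathcal D_y$, and group the terms by their set of defects $Y$.

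The insertions on site $y$ come with a coefficient $(\Gamma-\Gamma_0)^{m_y}/m_y!$ and with $m_y$ time integrals over $[0,t]$. This cancels the factorial in Eq.~(\ref{est1}). The total weight of a defect is therefore at most
\begin{equation}
(1+\eta)\sum_{m_y\geq0}\eta^{m_y}-1\leq3\eta .
\end{equation}
A defect outside $X$ that no hop touches contributes a factor of zero, since $\rho'_y$ and every output of $\mathcal D_y$ are traceless. Each amplitude thus equals its part $\mathcal A_Y$, and obeys both (\ref{est1}) and (\ref{est2}). Using $\min\{1,z\}\leq z^{1/R}$ and $vt\leq R$, we find
\begin{equation}\label{sumY}
|G_k(t)|\leq\zeta(t)^k\sum_Y(3e\eta)^{|Y|}e^{-\ell(X,Y)/R}.
\end{equation}

A minimal connecting set of bonds is a forest whose trees can be rooted in $X$. Walking around each tree arranges $Y$ into sequences, one starting from each site of $X$ and possibly empty. Their total length is at most $2\ell(X,Y)$. By Eq.~(\ref{sum}) with $z=1/(2R)$, summing over one more element of a sequence gives at most $3e\eta(5R)^D<1/2$. The sum in Eq.~(\ref{sumY}) is then at most $2^{|X|}$, so
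\begin{equation}\label{earlybound}
|G_k(t)|\leq[2\zeta(t)]^k\qquad(\text{all }k,\ t\leq T).
\end{equation}
This implies Eq.~(\ref{allt}) for $t\leq T$. It also shows that correlators of every order are small at time $T$.

\subsection{Collision Expansion at Late Times}\label{late}

Label leg $j$ by its site $x_j$, its component $\sigma_j$, and a sign $\alpha_j$, equal to $+1$ for creation and $-1$ for annihilation. Write $A=A_+A_-$ for the creation and annihilation parts, and suppose that they have $k_\pm$ legs on site $x$. Then
\begin{equation*}
\Big[\tbinom{n_x}2,A\Big]=A_+\Big[(k_+-k_-)n_x+\tbinom{k_+}2-\tbinom{k_-}2\Big]A_- .
\end{equation*}
Also $\sum_x\mathcal D_x^\dagger A=-kA/2$. These identities give the exact hierarchy
\begin{equation}\label{hier}
\partial_tG_k=\Big(iK_k-\frac{k\Gamma}2\Big)G_k+iU\sum_{j,\sigma}\alpha_jG^{(j,\sigma)}_{k+2}.
\end{equation}
In the last term the legs $a^\dagger_{x_j,\sigma}$ and $a_{x_j,\sigma}$ have been added. The real symmetric matrix
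\begin{equation}
K_k=\sum_j\alpha_jh^{(\sigma_j)}_j+U\!\!\sum_{j<l,\ \alpha_j=\alpha_l}\!\!\alpha_j\,\mathbf 1(x_j=x_l)
\end{equation}
acts on the positions of the legs. Here $h^{(\sigma)}$ is the single-atom Hamiltonian of component $\sigma$.

We iterate Duhamel's formula for Eq.~(\ref{hier}) from time $t$ back to $T$. Each term pairs a correlator at time $T$ with a function $F$ of the leg positions. This function starts as a point mass at the positions of the legs of $A$. Between collisions it evolves with $iK_{k'}-k'\Gamma/2$, where $k'$ is the current number of legs. At a collision it acquires two legs, constrained to sit on the same site as their parent.

To bound $F$, arrange the legs in $k$ chains. Each chain begins at a fixed anchor, the initial site of one leg of $A$. New legs are placed directly after their parent. Let $\lambda$ be the sum of the distances between consecutive members of the chains, anchors included, and put $\|F\|=\|e^{\epsilon\lambda/2}F\|_2$. This norm is initially 1, and collisions preserve it.

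Moving one leg by one site changes $\lambda$ by at most 2. The Hermitian part of $e^{\epsilon\lambda/2}iK_{k'}e^{-\epsilon\lambda/2}$ therefore has norm at most $2Dk'J\sinh\epsilon\leq k'\Gamma_0/16$. The potentials and the pair interaction do not contribute to it. Since ${\rm Re}\,\Gamma\geq7\Gamma_0/8$, the norm $\|F\|$ decays at a rate of at least $k'\kappa/2$. Moreover $\sum|F|\leq S^{k'/2}\|F\|$, by the Cauchy--Schwarz inequality and Eq.~(\ref{sum}).

For $k\leq4$, the number of terms with $n$ collisions is $\prod_{j=0}^{n-1}2(k+2j)\leq4^n(n+1)!$. The interval with $k+2j$ legs has the extra decay rate $j\kappa$, so the time integrals give at most $e^{-k\kappa(t-T)/2}/(n!\kappa^n)$. Inserting Eq.~(\ref{earlybound}) at time $T$, we obtain
\begin{multline}
|G_k(t)|\leq(2eS)^ke^{-k\kappa t/2}\\
\times\sum_{n\geq0}(n+1)\Big(\frac{16e^2S^2|U|e^{-\kappa T}}{\kappa}\Big)^n .
\end{multline}
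There is no remainder, because $G_{k'}=0$ for $k'>2V$. Our choice of $T$ makes the ratio smaller than $1/2$. The sum is then at most 4, which proves Eq.~(\ref{allt}).

\section{Results}

\subsection{Uniform Bound on the Imbalance Dynamics}

Our central result is the following. \emph{There is a constant $c>0$, depending only on $D$, with this property. Given $\Gamma_0>0$, let}
\begin{equation}\label{w}
\Lambda=\ln\Big(e+\frac{J+|U|}{\Gamma_0}\Big),\quad
w=\frac{c\,\Lambda^{-D}}{(1+J/\Gamma_0)^{D(D+1)}}.
\end{equation}
\emph{Then for every lattice size, every potential $\delta_x$ and every time $t\geq0$,}
\begin{equation}\label{main}
|I-I_{\rm free}|\leq\frac{|U|}{w^5\,\Gamma_0}
\end{equation}
\emph{whenever $|{\rm Im}\,\theta|\leq w$ and $|\Gamma-\Gamma_0|\leq w^2\Gamma_0$.}

To prove it, we write the equation of motion of $\gamma$,
\begin{equation}
\partial_t\gamma=-i[h,\gamma]-\Gamma\gamma-iU(M-\tilde M),
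\end{equation}
where $M_{xy}=\langle a^\dagger_{y,d}n_xa_{x,d}\rangle$ and $\tilde M_{xy}=\langle a^\dagger_{y,d}n_ya_{x,d}\rangle$. Integrating gives
\begin{multline}\label{duh}
(I-I_{\rm free})\cos^2\theta\\
=-\frac{2iU}V\int_0^t\!ds\,e^{\Gamma s}\tr P(t-s)[M(s)-\tilde M(s)].
\end{multline}
Let $\Omega'$ be the domain $\Omega$ with both radii divided by four. In Appendix~\ref{cluster} we deduce from Eq.~(\ref{allt}) that, on $\Omega'$,
\begin{equation}\label{tracenorm}
\|M(s)\|_1+\|\tilde M(s)\|_1\leq CVS^4(1+vs)^De^{-2\kappa s}.
\end{equation}
The matrix $P(t-s)$ has operator norm 1, and $|e^{\Gamma s}|\leq e^{3\kappa s/2}$. The right side of Eq.~(\ref{duh}) is thus at most $CS^4(1+v/\Gamma_0)^D|U|/\Gamma_0$, for all $t$.

On the lines $|{\rm Im}\,\theta|=\eta/16$ we have $|\cos\theta|\geq\eta/16$. Since $I$ is entire and periodic in $\theta$, the maximum principle gives
\begin{equation}\label{pre}
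|I-I_{\rm free}|\leq C\eta^{-2}S^4(1+v/\Gamma_0)^D\,|U|/\Gamma_0
\end{equation}
throughout $\Omega'$.

It remains to collect the constants. Put $Q=1+J/\Gamma_0$ and $\Xi=(Q^{D+1}\Lambda)^D$. Equation~(\ref{const}) gives $S\leq CQ^D$, $v/\Gamma_0\leq CQ^{D+1}$ and $\Gamma_0T\leq C\Lambda$. Hence each of $\eta^{-1}$, $S^2$, $S\Gamma_0T$ and $(1+v/\Gamma_0)^D$ is at most $C\Xi$. Take $w=c/\Xi$ with $c$ small. The stated domain then lies in $\Omega'$, and Eq.~(\ref{pre}) implies Eq.~(\ref{main}).

\subsection{Dependence on Bath Size}

Average $I$ over any disorder distribution and any time window. These averages also obey Eq.~(\ref{main}). By Montel's theorem, every sequence of them has a subsequence that converges for all $p$ and all $\Gamma>0$. The limit is analytic in the interior of the same complex domains and obeys the same bound, so further limits can be taken.

We call any function obtained in this way a final imbalance, $\bar I(p,\Gamma)$, and write $\bar I_{\rm free}$ for the corresponding limit at $U=0$. This definition includes the fixed time window of Ref.~\cite{PM}. It also includes the limits $L\to\infty$ and $t\to\infty$, taken together or in either order.

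An even, $\pi$-periodic analytic function on a strip is an analytic function of $\cos2\theta=1-2p$ in an ellipse surrounding $[-1,1]$. We conclude that \emph{every final imbalance is jointly real analytic in $p\in[0,1]$ and $\Gamma\in(0,\infty)$.} This holds for any disorder, including the correlated disorder of Refs.~\cite{Exp,PM}.

In particular $\bar I$ has no jump or kink at any bath size. By the identity theorem, \emph{if $\bar I$ is constant on some interval of bath fractions, it has that same value for all bath fractions, including $p=0$.} This excludes a linear decrease followed by an exact plateau. It equally excludes an imbalance that is nonzero for small baths and zero for all large ones.

We can also bound the sharpness of any crossover. Take $\Gamma=\Gamma_0$. We have $|I|\leq1$ for real $\theta$, and $|I|\leq e^{C\Lambda}$ for $|{\rm Im}\,\theta|\leq w$. The three-lines theorem gives $|I|\leq e$ for $|{\rm Im}\,\theta|\leq w/(C\Lambda)$. Cauchy's estimate then yields, for real $\theta$,
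\begin{equation}\label{deriv}
|\partial_\theta^nI|\leq e\,n!\,(C\Lambda/w)^n .
\end{equation}
In two dimensions, for $\Gamma\leq J$, any feature is therefore rounded over a range of $\theta$ at least of order $(\Gamma/J)^6/\Lambda^3$. Larger samples and longer hold times cannot sharpen it beyond this scale.

\subsection{Dependence on Loss Rate}

Analyticity in $\Gamma$ connects slow loss to fast loss, where the problem is simple. As $\Gamma\to\infty$ we have $w\to c$, and Eq.~(\ref{main}) gives
\begin{equation}
\bar I(p,\Gamma)=\bar I_{\rm free}+O(|U|/\Gamma),
\end{equation}
uniformly in $p$.

Suppose that $\bar I_{\rm free}\neq0$. For each $p$, the analytic function $\bar I(p,\cdot)$ is then nonzero at all large $\Gamma$. Its zeros form a \emph{discrete} set, by which we mean one with finitely many points above any positive number. If $\Gamma$ avoids the zeros of $\bar I(0,\cdot)$, then $\bar I(\cdot,\Gamma)$ is analytic on $[0,1]$ and not identically zero, so it has finitely many zeros.

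The hypothesis $\bar I_{\rm free}\neq0$ concerns a single atom. Appendix~\ref{single} proves it for independent disorder, which gives our second result.

\emph{Let the $\delta_x$ be independent, with a common bounded probability density of compact support. Define $\bar I$ by taking $L\to\infty$ and then averaging over $[0,t]$ with $t\to\infty$. Then, in every dimension and for every $U$:}
\begin{enumerate}
\item[(i)] \emph{For each bath fraction, $\bar I\neq0$ at all loss rates outside a discrete set.}
\item[(ii)] \emph{At all loss rates outside a discrete set, $\bar I$ vanishes for at most finitely many bath fractions.}
\end{enumerate}

No condition is placed on the strength of the disorder, and the lossless system need not be many-body localized. The $(p,\Gamma)$ plane contains no ergodic region, in the sense of an open set on which the density wave relaxes completely. This makes rigorous a generic form of the freezing by dilution proposed in Refs.~\cite{Fischer,vN}, and shows that it persists with a clean bath.

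\subsection{Dependence on Disorder Strength}

At strong disorder there are no exceptional bath fractions. Write $\delta_x=\Delta\omega_x$, where the $\omega_x$ have a fixed distribution of the kind just described. We use a standard fractional moment bound \cite{Aiz,AW}. There are constants $C_1,\nu>0$ such that, for all large $\Delta/J$ and all $L$,
\begin{equation}\label{loc}
\E\sup_t|(e^{-iht})_{xy}|\leq C_1(C_1J/\Delta)^{\nu|x-y|},
\end{equation}
where $\E$ is the disorder average. Now
\begin{equation*}
[P(t)-P]_{xy}=\sum_{z\neq y}(e^{iht})_{xz}(P_z-P_y)(e^{-iht})_{zy}.
\end{equation*}
We apply Eq.~(\ref{loc}) to the propagator that spans the longer distance, and bound the other by 1. This gives $V^{-1}\sum_{x,y}\E|[P(t)-P]_{xy}|=O((J/\Delta)^\nu)$.

The diagonal of $M-\tilde M$ vanishes, so $P(t-s)$ can be replaced by $P(t-s)-P$ in Eq.~(\ref{duh}). For real $\theta$ and $\Gamma=\Gamma_0$, the entries of $M$ and $\tilde M$ are at most $2\zeta^4$ by Eq.~(\ref{est1}). The entries of $\gamma(0)/\cos^2\theta$ are at most 1. Therefore
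\begin{equation}
(1-p)\,\E|I-I_0|\leq\Big(1+\frac{S^2|U|}\Gamma\Big)\,O\big((J/\Delta)^\nu\big).
\end{equation}
The neighborhood of $p=1$ is controlled by Eq.~(\ref{deriv}) with $n=1$, which does not involve $\Delta$. Thus, \emph{for any $U$ and $\Gamma>0$, $\E|I-I_0|\to0$ as $\Delta\to\infty$, uniformly in time, lattice size and bath fraction.}

\section{Summary and Outlook}

We have proved that one-body loss makes the final imbalance of a disordered Bose mixture analytic in the bath fraction and the loss rate. Within the model of Ref.~\cite{PM}, the reported threshold can only be a crossover, even in an infinite system at infinite time. For independent disorder, the surviving atoms generically remember the density wave forever.

These results are compatible with the data of Refs.~\cite{Exp,PM}, since an analytic function can bend quickly and can be smaller than an error bar. Our constants are far too crude to predict the width of the crossover at the experimental loss rate. We have not shown that the exceptional sets in (i) and (ii) are empty. For correlated disorder the analyticity is unconditional, but (i) and (ii) require $\bar I_{\rm free}\neq0$, which we have not proved in that case. Finally, the model omits dephasing that leaves the atoms in the lattice.

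Whether the lossless mixture has a sharp transition is a separate question. An experiment that seeks one must extrapolate to $\Gamma=0$, as well as to large sizes and long times.

\appendix

\section{Weighted Norms}\label{norms}

Here we prove Eq.~(\ref{est1}). For positive numbers $u_x(s)$, let $W=\prod_x(1+u_x)^{n_x/2}$. We follow the quantity $\|W\varrho W\|_1$ from time $s=0$ to $s=t$.

\subsection{Evolution Between Insertions}

Suppose that $\dot u_x\leq\kappa u_x$, and that $u_y\leq e^{2\epsilon}u_x$ for all neighbors $x,y$. Let $\mathcal L$ be the generator of the evolution. We use three facts:
\begin{gather*}
\mathcal D_x^\dagger W^2=-\frac{u_x}{1+u_x}\,n_xW^2,\\
Wa^\dagger_{x,\sigma}a_{y,\sigma}W^{-1}=\sqrt{\frac{1+u_x}{1+u_y}}\;a^\dagger_{x,\sigma}a_{y,\sigma},\\
\pm i\sum_\sigma(a^\dagger_{x,\sigma}a_{y,\sigma}-{\rm h.c.})\leq n_x+n_y .
\end{gather*}
They give $\partial_sW^2+\mathcal L^\dagger W^2\leq\sum_x r_xn_xW^2$, whichever bonds are on, with
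\begin{equation}
r_x=\frac{\dot u_x-\Gamma u_x}{1+u_x}+\sum_{y:|y-x|=1}\frac{J|u_x-u_y|}{\sqrt{(1+u_x)(1+u_y)}}.
\end{equation}
Because $1+u_y\geq\min\{1,u_y/u_x\}(1+u_x)$, each term of the sum is at most $J(e^{2\epsilon}-1)u_x/(1+u_x)$. Now $2DJ(e^{2\epsilon}-1)\leq8DJ\epsilon\leq\Gamma_0/8\leq\Gamma-\kappa$, so $r_x\leq0$.

The map that evolves $W\varrho W$ is therefore completely positive and trace non-increasing. Such a map does not increase the trace norm of any operator, Hermitian or not.

\subsection{Insertions}

Let $y_1,\dots,y_\mu$ be the sites of the $\mu=m+n$ insertions, and let $x_1,\dots,x_k$ be the sites of the legs. We choose $1+u_x=(1+f_x)(1+g_x)$, with
\begin{align}
f_x(s)&=S^{-1}e^{\kappa s}\sum_{j=1}^ke^{-\epsilon|x-x_j|},\nonumber\\
g_x(s)&=S^{-1}\!\!\sum_{j\text{ later than }s}\!\!e^{-\epsilon|x-y_j|}.
\end{align}
Between insertions, $u=f+g+fg$ meets both conditions above. Initially no site holds more than one atom, so Eq.~(\ref{sum}) gives
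\begin{equation}\label{init}
\|W\varrho W\|_1\leq\prod_x[1+u_x(0)]\,\|\varrho\|_1\leq e^{k+\mu}\|\varrho\|_1 .
\end{equation}

At an insertion assigned to $y$, one term leaves $g$. The weight drops from $W$ to $W'=We^{-\sum_x\beta_xn_x/2}$, with all $\beta_x\geq0$. On $y$ and its neighbors,
\begin{equation}
\beta_x\geq\frac{e^{-\epsilon}/S}{1+g_x(0)}\geq\frac1{eS_y},\qquad S_y=S[1+g_y(0)].
\end{equation}
If $\hat n$ counts the atoms on the sites where the insertion acts, then $\|\hat nW'W^{-1}\|\leq2S_y$ and $\|\hat n(W'W^{-1})^2\|\leq S_y$. These bound the anticommutator and jump parts of $\mathcal D_y$, respectively. Inserting $\mathcal D_y$ thus multiplies the weighted norm by at most $3S_y$.

For a hop, $W'H_bW'^{-1}$ conserves $\hat n$, and has norm at most $Je^\epsilon\hat n$ in each sector. Hence $\|W'H_bW^{-1}\|\leq2Je^\epsilon S_y$, and inserting $\mathcal H_b$ costs at most $7JS_y$.

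Let $\mu_y\leq m_y+1$ be the number of insertions assigned to $y$. We use $z^{\mu_y}\leq\mu_y!\,e^z$ on the sites with $\mu_y>0$, together with $\sum_yg_y(0)\leq\mu$ and $(m_y+1)!\leq2^{m_y}m_y!$. This gives
\begin{equation}\label{prod}
\prod_{j=1}^\mu S_{y_j}\leq S^\mu e^{2\mu}\,2^m\prod_ym_y!.
\end{equation}

\subsection{The Observable}

For a single mode, $\binom nlu^l\leq(1+u)^n$ implies $\|a^l(1+u)^{-n/2}\|^2\leq l!/u^l$. If site $x$ carries $k_x$ legs, then $u_x(t)\geq k_xe^{\kappa t}/S$. The factorials on that site have product at most $k_x^{k_x}$. Therefore
\begin{equation}
\|W^{-1}AW^{-1}\|\leq(Se^{-\kappa t})^{k/2}
\end{equation}
at time $t$. Combining this with Eqs.~(\ref{init}) and (\ref{prod}), each leg costs $\zeta(t)$, each $\mathcal D_y$ costs $6e^3S$, and each hop costs $7e^3JS$. Since $7e^3<150$, Eq.~(\ref{est1}) follows.

\section{Hopping Paths}

\subsection{Resummation}\label{resum}

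Here we prove Eq.~(\ref{est2}). The Dyson series in the hopping converges absolutely on a finite lattice. Its terms are labelled by histories, which are lists of hops at distinct times. All other operations act on single sites.

For a site $y\notin X$ that is touched by a hop, let $s(y)$ be the time of the last such hop. We call the other endpoint of that hop the parent $\pi(y)$. A history contributes zero unless, for every such $y$,
\begin{equation}\label{order}
\pi(y)\in X\quad\text{or}\quad s(\pi(y))>s(y).
\end{equation}
Indeed, if this fails, the hop is the last one on both of its sites, and neither site is in $X$. Every later operation on these sites preserves or annihilates the trace, and the partial trace of $[H_b,\,\cdot\,]$ over them vanishes.

Fix an ordering of $Y$. From each of its sites in turn, follow parents until reaching $X$ or a site already visited. The \emph{record} of the history consists of the visited sites outside $X$, with their parents and times. We need only keep records that obey Eq.~(\ref{order}).

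A history has a given such record if and only if it contains the recorded hops, and no hop touches a recorded site $y$ after $s(y)$. The remaining hops are unconstrained. Summing over them rebuilds an evolution in which the bonds at each recorded $y$ are switched off after $s(y)$. The recorded hops remain as insertions, each assigned to its own site $y$. By Eq.~(\ref{est1}), a record with $n$ hops contributes at most $B(150JS)^n$.

A record consists of $|Y|$ lattice walks, with lengths $n_j\geq0$, and the times increase along each walk. Summing over walk $j$ and integrating over its times gives at most $(2Dt)^{n_j}/n_j!$. Since $\sum_jn_j\geq\ell(X,Y)$,
\begin{equation}
|\mathcal A_Y|\leq Be^{-\ell(X,Y)}\Big[\sum_{n\geq0}\frac{(300\,eDJSt)^n}{n!}\Big]^{|Y|},
\end{equation}
which is Eq.~(\ref{est2}).

\subsection{Decay of Correlations}\label{cluster}

Here we prove Eq.~(\ref{tracenorm}) for $M$. The argument for $\tilde M$ is the same. Write
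\begin{equation}\label{split}
M_{xy}=\langle a^\dagger_{y,d}\rangle\langle n_xa_{x,d}\rangle+M'_{xy},
\end{equation}
and put $B_t=S^4e^{-2\kappa t}$. By Eq.~(\ref{allt}), the entries of both terms are at most $CB_t$ on $\Omega$. The first term has rank at most one, so its trace norm is at most $CVB_t$.

First take real parameters in $\Omega$, and $r=|x-y|\geq2$. Let $Z$ be the set of sites at distance $r'=\lfloor r/2\rfloor$ from $x$. Consider any of the correlators in Eq.~(\ref{split}). Its histories that do not touch $Z$ sum to its value with all bonds at $Z$ switched off, which is at most $C\zeta^k$. In that evolution $x$ and $y$ are disconnected, so $M'_{xy}=0$.

Order the sites of $Z$, and group the other histories by the first site $z$ in this order that they touch. Each group is an amplitude $\mathcal A_{\{z\}}$, with the bonds at the preceding sites switched off. By Eq.~(\ref{est2}) it is at most $C\zeta^ke^{vt-r'}$. Equation~(\ref{sum}) gives $|Z|e^{-r'/2}\leq5^D$. Therefore
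\begin{equation}\label{real}
|M'_{xy}|\leq CB_t\min\{1,e^{vt-r/4}\}.
\end{equation}
After enlarging $C$, this also holds for $r<2$.

Now take $(\theta,\Gamma)\in\Omega'$. The map
\begin{equation}
\xi\mapsto({\rm Re}\,\theta+3\xi\,{\rm Im}\,\theta,\ {\rm Re}\,\Gamma+3\xi\,{\rm Im}\,\Gamma)
\end{equation}
sends the unit disk into $\Omega$. It sends real $\xi$ to real parameters, and $\xi=i/3$ to $(\theta,\Gamma)$. In the upper half disk, the harmonic measure of the diameter seen from $i/3$ is $1-(4/\pi)\arctan(1/3)>1/2$. Since $\ln|M'_{xy}|$ is subharmonic in $\xi$,
\begin{align}
|M'_{xy}|&\leq CB_t\min\{1,e^{vt-r/4}\}^{1/2}\nonumber\\
&\leq CB_t\,e^{1/2}\,e^{-r/[8(1+vt)]}
\end{align}
on $\Omega'$. Using Eq.~(\ref{sum}), we find $\|M'\|_1\leq\sum_{x,y}|M'_{xy}|\leq CVB_t(1+vt)^D$. This proves Eq.~(\ref{tracenorm}).

\section{Single Atom Imbalance}\label{single}

We show that $\bar I_{\rm free}>0$ for independent $\delta_x$ with a common bounded density of compact support. We use two known facts about $h$ on $\mathbb Z^D$.

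First, at any disorder strength, the spectrum is almost surely pure point in an interval at its lower edge \cite{Kirsch}. In particular $h$ has a real normalizable eigenvector.

Second, spectral averaging holds \cite{SW}. With all other potentials fixed, the spectral measure $\mu_0$ of $h$ at the origin obeys $\int d\delta_0\,\mu_0(\mathcal E)\leq|\mathcal E|$ for every Borel set of energies $\mathcal E$.

\subsection{Eigenvectors Are Polarized}

We claim that almost surely every real eigenvector $\psi$ has $\braket{\psi|P|\psi}\neq0$. By translation invariance it suffices to treat eigenvectors with $\psi(0)=1$.

Fix the potentials on the exterior sites, $|x|\geq2$. Let $\vec\delta$ denote the potentials on the $2D$ neighbors of the origin. Call $(E,\vec\delta)$ \emph{bad} if some real normalizable $\psi$, with $\psi(0)=1$ and $\braket{\psi|P|\psi}=0$, solves $h\psi=E\psi$ at every site other than the origin. This condition does not involve $\delta_0$. The bad set is a projection of a closed set, and is therefore Lebesgue measurable.

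Exclude the countably many $E$ that are eigenvalues of $h$ restricted to the exterior. For any other $E$, the exterior part of $\psi$ is determined linearly by the vector $\vec\psi$ of its values on the neighbors. On the subspace of $\vec\psi$ for which such a normalizable continuation exists, the remaining conditions read
\begin{equation}
({\rm diag}\,\vec\delta+\Sigma)\vec\psi=J\vec1,\qquad1+\mathcal Q(\vec\psi)=0.
\end{equation}
Here $\Sigma$ is a linear map and $\mathcal Q$ is a quadratic form, both independent of $\vec\delta$. Extend them in any way to all of $\mathbb R^{2D}$.

A bad $\vec\delta$ is then a zero of $\det({\rm diag}\,\vec\delta+\Sigma)$, or of the rational function $1+\mathcal Q[J({\rm diag}\,\vec\delta+\Sigma)^{-1}\vec1\,]$. Neither vanishes identically, as one sees by taking $\vec\delta=z\vec1$ with $z\to\infty$. The bad $\vec\delta$ thus have measure zero.

By Fubini's theorem, for almost every $\vec\delta$ the bad energies have measure zero. By spectral averaging, they carry no weight in $\mu_0$ for almost every $\delta_0$. An eigenvector with $\psi(0)=1$ gives $\mu_0$ an atom at its energy, so that energy is not bad. This proves the claim.

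\subsection{Time Average}

The matrix $\gamma(0)/\cos^2\theta$ equals $I_0P/2$ plus a translation invariant matrix. The latter drops out of $\E I_{\rm free}$, because a shift by one column reverses $P$. Hence $\E I_{\rm free}=I_0\Phi(t)$, where
\begin{equation}
\Phi(t-s)=V^{-1}\E\tr P(t)P(s)=\E\,[P(t)P(s)]_{00}.
\end{equation}
As $L\to\infty$ the last expression converges to its value on $\mathbb Z^D$, since $h$ is bounded and of finite range.

The limit $\Phi$ is continuous and positive definite, so it is the Fourier transform of a positive measure. Let $\bar\Phi$ be the mass of this measure at zero frequency. Both $t^{-1}\int_0^t\Phi(s)\,ds$ and $t^{-2}\int_0^t\!\int_0^t\Phi(s-s')\,ds\,ds'$ tend to $\bar\Phi$. Thus $\bar I_{\rm free}=I_0\bar\Phi$, and for every site $x$,
\begin{equation}
\bar\Phi=\lim_{t\to\infty}\E\,\big\|\bar P_t\ket x\big\|^2,\qquad\bar P_t=\frac1t\int_0^tP(s)\,ds.
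\end{equation}
Suppose that $\bar\Phi=0$. Since $\|\bar P_t\|\leq1$, there is a sequence of times along which $\bar P_t$ tends strongly to zero, almost surely. But $h$ almost surely has a real eigenvector $\psi$, and $\braket{\psi|\bar P_t|\psi}=\braket{\psi|P|\psi}\neq0$ for all $t$. This contradiction shows that $\bar I_{\rm free}>0$.

\end{document}
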